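\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cBb}{\overline{\mathcal{B}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Uh}{\widehat{U}}
\newcommand{\wt}{\widetilde}
\newcommand{\vt}{\vartheta}
\newcommand{\ract}{\triangleleft}

\title{A short proof of the factorisation of quasi $K$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quasi $K$-matrix of a quantum symmetric pair of finite type factorises into rank one pieces along any reduced expression of the longest element of the restricted Weyl group. Dobson and Kolb proved this in type $A$ and for Satake diagrams without black nodes, and Wang and Zhang proved it in general. Both proofs depend on type-by-type calculations in rank two. We give a short proof which treats all Satake diagrams at once and needs neither formulas in rank one nor a reduction to rank two. The calculations are replaced by the coideal property and by the fact that a suitably normalised quantum involution commutes with the restricted braid group.
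\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\g$ be a complex semisimple Lie algebra with Weyl group $W$. Each reduced expression of the longest element of $W$ yields a factorisation of the quasi $R$-matrix of $U_q(\g)$. The factors are images of quasi $R$-matrices of $U_q(\mathfrak{sl}_2)$ under Lusztig automorphisms \cite{KR90}, \cite{LS90}.

G.~Letzter's theory of quantum symmetric pairs \cite{Le99} attaches a coideal subalgebra $\cB\subseteq U_q(\g)$ to a Satake diagram $(I,X,\tau)$. In this theory the role of the quasi $R$-matrix is played by the quasi $K$-matrix $\X$, introduced by H.~Bao and W.~Wang \cite{BW18} and constructed in general by M.~Balagovi\'c and S.~Kolb \cite{BK19}. L.~Dobson and S.~Kolb \cite{DK19} found the corresponding factorisation of $\X$, in which the restricted Weyl group $\wt W$ takes the place of $W$. They proved it for $\g$ of type $A$ and for $X=\emptyset$, and conjectured it for all Satake diagrams. Their proof determines the rank one quasi $K$-matrices explicitly, checks the formula for each relevant diagram of rank two, and reduces the general case to rank two.

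The conjecture was settled by W.~Wang and W.~Zhang \cite[Theorem E]{WZ23}. They obtain symmetries of the coideal subalgebra by conjugating rescaled Lusztig automorphisms with rank one quasi $K$-matrices. That these maps preserve the subalgebra is verified type by type for all Satake diagrams of rank two \cite[Theorem B, Appendix A]{WZ23}. They then prove an analogue of the formula $T_w(E_i)=E_j$ \cite[Theorem D]{WZ23}, deduce the factorisation in rank two, and apply the reduction of \cite{DK19}. For white nodes not adjacent to $X$, W.~Zhang \cite{Zh23} later replaced the rank two verification by recursions, one for each of three rank one types. The recent extension to quantum supersymmetric pairs \cite{SZ26} also passes through rank two.

\subsection{Results}
We give a direct proof which is the same for all Satake diagrams. We work in the setting of \cite{DK19}, so $\cB=B_{\mathbf c,\mathbf 0}$. For $i\in I\setminus X$ let $\X_i$ be the rank one quasi $K$-matrix, and let $\Omega_i=\Psi\circ T_{\wt s_i}\circ\Psi^{-1}$ be the rescaled Lusztig automorphism belonging to the generator $\wt s_i$ of $\wt W$, see Section \ref{sec:partial}. For a reduced expression $\wt w=\wt s_{i_1}\cdots\wt s_{i_t}$ in $\wt W$, the partial quasi $K$-matrix is
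\begin{equation}\label{eq:partial}
 \X_{\wt w}=\X^{[t]}\cdots\X^{[2]}\X^{[1]},\qquad
 \X^{[k]}=\Omega_{i_1}\cdots\Omega_{i_{k-1}}(\X_{i_k}).
\end{equation}

\medskip
\noindent{\bf Theorem A.} (Theorem \ref{thm:main}) \textit{Let $(I,X,\tau)$ be any Satake diagram of finite type. Then $\X=\X_{\wt w_0}$ for every reduced expression of the longest element $\wt w_0\in\wt W$. For every $\wt w\in\wt W$ the element $\X_{\wt w}$ is independent of the reduced expression.}
\medskip

This contains Theorems A and C and Conjecture B of \cite{DK19}, as well as the general conjecture made there. We deduce it by a degree argument from the following variant of \cite[Theorem B]{WZ23}. Here $\cBb$ is the subalgebra generated by the images of the generators of $\cB$ under the bar involution of $U_q(\g)$.

\medskip
\noindent{\bf Theorem B.} (Theorem \ref{thm:step}) \textit{For all $i\in I\setminus X$ we have $\X_i^{-1}\,\Omega_i(\cBb)\,\X_i\subseteq\cBb$.}
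\medskip

The generators of $\cB$ can be written as $B_j=F_j+\vt(F_j)$ for an automorphism $\vt$ of $U_q(\g)$. The proof of Theorem B rests on two observations. First, $\vt$ commutes with $\Omega_i$, and this is what the rescaling $\Psi$ achieves. Secondly, for a white node $j\ne i,\tau(i)$ the coideal property implies that $\Omega_i(F_j)=\sum_a b_aF_jb_a'$ with $b_a,b'_a$ in the rank one coideal subalgebra. By the first observation, the same coefficients then describe the image of the other summand of the generator. So they never have to be computed.

The statements above are not new, and several ideas are borrowed. The automorphism $\vt$ is the quantum involution of \cite{Ko14}, corrected by a Cartan factor as in \cite{BK19} and \cite{AV22}. Writing the intertwining property of $\X$ in terms of such an automorphism is due to A.~Appel and B.~Vlaar \cite{AV22}. The maps in Theorem B, and the idea of describing both summands of a generator by one noncommutative polynomial, are due to Wang and Zhang \cite[Section 5]{WZ23}. Composing intertwiners along a reduced expression goes back to \cite{KR90}, \cite{LS90}. Our contribution is the uniform reason why the polynomial exists, and the direct passage from Theorem B to Theorem A.

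\subsection{Organisation}
Section \ref{sec:setting} fixes notation and lists the results that we quote. Apart from standard facts about Weyl groups and $U_q(\g)$, these are the coideal property of $\cB$ and the existence and uniqueness of $\X$. The two observations are proved in Sections \ref{sec:theta} and \ref{sec:coideal}. Theorems B and A follow in Sections \ref{sec:step} and \ref{sec:proof}.

\section{Quantum symmetric pairs and quasi $K$-matrices}\label{sec:setting}

This section sets up the objects in Theorem A. The conventions agree with those of \cite{DK19}.

\subsection{The restricted Weyl group}
Let $\{\alpha_i\mid i\in I\}$ be the simple roots of $\g$, let $Q\supset Q^+$ be the root lattice and its positive cone, and let $l$ be the length function of $W$. The invariant form is normalised so that short roots have square length $2$. A subset $L\subseteq I$ determines a sublattice $Q_L$, a parabolic subgroup $W_L$ with longest element $w_L$, and a diagram involution $\tau_L$ of $L$ with $w_L(\alpha_k)=-\alpha_{\tau_L(k)}$. We write $\rho_L$ and $\rho_L^\vee$ for the half sums of its positive roots and coroots.

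Fix a Satake diagram $(I,X,\tau)$. Thus $\tau$ is a diagram automorphism with $\tau^2=\mathrm{id}$ and $\tau|_X=\tau_X$, and $\alpha_i(\rho_X^\vee)\in\mathbb Z$ whenever $i=\tau(i)\notin X$. The map $\Theta=-w_X\tau$ is an isometric involution of $Q$ which fixes $Q_X$ pointwise. Put $\wt\mu=(\mu-\Theta\mu)/2$, and put $J_i=X\cup\{i,\tau(i)\}$ for $i\in I\setminus X$.

\emph{From now on $J$ denotes either $I$ or one of the sets $J_i$.} Then $(J,X,\tau|_J)$ is again a Satake diagram. Set $\wt w_J=w_Jw_X$ and $\wt s_i=\wt w_{J_i}$. We use the following classical facts, see \cite{Ar62}, \cite[Theorem 5.9]{Lu76} and the exposition in \cite[Section 2]{DK19}.
\begin{itemize}
\item[(W1)] We have $\tau_J(X)=X$. Hence $w_J$ commutes with $w_X$, $\tau$ and $\Theta$.
\item[(W2)] The $\wt s_i$ are the Coxeter generators of a subgroup $\wt W\subseteq W$ with longest element $\wt w_0=\wt w_I$. If $\wt w=\wt s_{i_1}\cdots\wt s_{i_t}$ is reduced in $\wt W$, then $l(\wt w)=\sum_k l(\wt s_{i_k})$.
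\item[(W3)] We have $\wt\alpha_i=\wt\alpha_{\tau(i)}$. These vectors, one for each $\tau$-orbit in $I\setminus X$, are the simple roots of the restricted root system. The group $\wt W$ acts on their span as its Weyl group, with $\wt s_i$ the reflection in $\wt\alpha_i$.
\end{itemize}
Define a linear function $\deg$ by $\deg\alpha_k=0$ for $k\in X$ and $\deg\alpha_k=1$ for $k\notin X$. Then $\deg\Theta\mu=-\deg\mu$, and $\deg\wt\alpha_i=1$ for $i\notin X$. The next lemma is needed only to keep track of parameters.

\begin{lemma}\label{lem:roots}
Let $i\in I\setminus X$ with $\tau(i)\neq i$. If $(\alpha_i,\Theta\alpha_i)=0$, then $\alpha_i(\rho_X^\vee)=0$. Otherwise $2\wt\alpha_i$ is a root of $\g$, and $\wt s_i\in W$ is the reflection in this root.
\end{lemma}

\begin{proof}
As $\wt\alpha_i=\wt\alpha_{\tau(i)}$, we have $w_X\alpha_i-\alpha_i=w_X\alpha_{\tau(i)}-\alpha_{\tau(i)}=:\nu\in Q_X\cap Q^+$. So $(\alpha_i,\Theta\alpha_i)=-(\alpha_i,\alpha_{\tau(i)})-(\alpha_i,\nu)$ is a sum of two nonnegative terms. If it vanishes, then $(\alpha_i,\nu)=0$, and $|\alpha_i+\nu|=|\alpha_i|$ forces $\nu=0$. Then $w_X$ fixes $\alpha_i$ and negates $\rho_X^\vee$, so $\alpha_i(\rho_X^\vee)=0$.

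If it is positive, then $\beta=\alpha_i-\Theta\alpha_i$ is a root. It spans the $(-1)$-eigenspace of $\Theta$ on $\mathbb RQ_{J_i}$, so $s_\beta\in W_{J_i}$ agrees with $\Theta$ there. Hence $w_Xs_\beta$ acts on $Q_{J_i}$ as $-\tau$, which means that $w_Xs_\beta=w_{J_i}$.
\end{proof}

\subsection{Quantised enveloping algebras}
Let $\K$ be a field of characteristic zero, let $\F$ be an algebraic closure of $\K(q)$, and fix $q^{1/2}\in\F$. We write $U$ for $U_q(\g)$ with scalars extended to $\F$. Its antipode is $S$, and its coproduct is given by
\[
\Delta(E_k)=E_k\otimes1+K_k\otimes E_k,\quad \Delta(F_k)=F_k\otimes K_k^{-1}+1\otimes F_k,\quad \Delta(K_k)=K_k\otimes K_k .
\]
The bar involution of the $\K(q)$-form fixes $E_k,F_k$ and inverts $q$ and $K_k$. For $L\subseteq I$ let $U_L=U_L^-U_L^0U_L^+$ be the subalgebra generated by $E_k,F_k,K_k^{\pm1}$ with $k\in L$. For a character $\chi:Q\to\F^\times$ let $\Ad(\chi)$ be the automorphism which multiplies the weight space $U_\mu$ by $\chi(\mu)$. Define an automorphism $\omega$ by
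\[
\omega(E_k)=-F_kK_k,\qquad \omega(F_k)=-K_k^{-1}E_k,\qquad \omega(K_k)=K_k^{-1}.
\]

Let $T_k$ be the automorphism $T''_{k,1}$ of \cite[37.1]{Lu94}. The automorphisms $T_w$ for $w\in W$ have the following properties, see \cite[Chapters 37--40]{Lu94}, \cite[Chapter 8]{Ja96}.
\begin{itemize}
\item[(T1)] We have $T_w(U_\mu)=U_{w\mu}$ and $T_w(K_\lambda)=K_{w\lambda}$. If $w\alpha_k>0$, then $T_w(E_k)\in U^+$ and $T_w(F_k)\in U^-$. For $w\in W_L$ we have $T_w(U_L)=U_L$, and $T_w^{\pm1}(F_j)\in U_LF_jU_L$ if $j\notin L$.
\item[(T2)] We have $T_{w_L}T_k=T_{\tau_L(k)}T_{w_L}$ for $k\in L$, and $T_{w_L}=\tau_L\omega$ on $U_L$. The case $L=I$ shows that $\omega$ commutes with all $T_k$.
\item[(T3)] We have $\overline{T_{w_X}(E_k)}=(-1)^{\alpha_k(2\rho_X^\vee)}q^{-(\alpha_k,2\rho_X)}T_{w_X}^{-1}(E_k)$. This is \cite[37.2.4]{Lu94}, applied along a reduced expression of $w_X$.
\end{itemize}
Here and below, products of subspaces denote linear spans. We also need the skew derivations $\partial_k$ of $U^-$ given by $\partial_k(F_j)=\delta_{kj}$ and $\partial_k(uv)=\partial_k(u)v+K_kuK_k^{-1}\partial_k(v)$.
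\begin{itemize}
\item[(T4)] The joint kernel of all $\partial_k$ consists of the scalars, and $\partial_k$ vanishes on $U^-\cap T_k(U^-)$.
\end{itemize}
This is \cite[1.2.15, 38.1.6]{Lu94}, transferred to $U^-$ by the anti-automorphism which exchanges $E_k$ and $F_k$ and inverts $q$ and $K_k$.

The function $\deg$ makes $U$ a $\mathbb Z$-graded algebra. Let $\Uh_{\ge n}$ be the space of formal sums $\sum_{m\ge n}u_m$ with $u_m\in U$ of degree $m$. The union $\Uh$ of these spaces is an algebra, and $1+\Uh_{\ge1}$ is a group. As $U$ acts faithfully on the sum of its finite dimensional modules of type $1$ \cite[5.11]{Ja96}, the algebra $\Uh$ embeds into the completion used in \cite{BK19} and \cite{DK19}, after extension of scalars.

\subsection{Quantum symmetric pairs}
Let $s:I\to\K^\times$ satisfy $s(i)=1$ if $i\in X$ or $\tau(i)=i$, and $s(i)=(-1)^{\alpha_i(2\rho_X^\vee)}s(\tau(i))$ for all $i\notin X$. Let $c_i\in\K(q)^\times$ for $i\in I\setminus X$ be parameters with $c_i=c_{\tau(i)}$ if $(\alpha_i,\Theta\alpha_i)=0$, and with
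\begin{equation}\label{eq:c}
 c_{\tau(i)}=q^{(\alpha_i,\Theta\alpha_i-2\rho_X)}\,\overline{c_i}.
\end{equation}
Put $\gamma_i=c_is(\tau(i))$. For $i\in I\setminus X$ we define $B_i$, and compute $\overline{B_i}$ from (T3) and \eqref{eq:c}:
\begin{equation}\label{eq:Bi}
 B_i=F_i-\gamma_iT_{w_X}(E_{\tau(i)})K_i^{-1},\qquad
 \overline{B_i}=F_i-\gamma_{\tau(i)}K_iT_{w_X}^{-1}(E_{\tau(i)}).
\end{equation}
For $k\in X$ put $B_k=F_k$. Let $\cA_J$ be the algebra generated by $U_X$ and all $K_\lambda$ with $\lambda\in Q_J$ and $\Theta\lambda=\lambda$. Let $\cB_J$ be generated by $\cA_J$ and the $B_k$ with $k\in J$, and put $\cB=\cB_I$. We quote two results.
\begin{itemize}
\item[(Q1)] \cite[Proposition 5.2]{Ko14} We have $\Delta(\cB_J)\subseteq\cB_J\otimes U_J$.
\item[(Q2)] \cite[Theorem 6.10]{BK19} There is a unique formal sum $\X=\sum_{\mu\in Q^+}x_\mu$ with $x_\mu\in U^+_\mu$ and $x_0=1$ such that $B_i\X=\X\overline{B_i}$ for all $i\in I\setminus X$ and $a\X=\X a$ for all $a\in\cA_I$.
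\end{itemize}
The element $\X$ is the quasi $K$-matrix. Comparing weights in $Q_J$ shows that the partial sum $\X_J=\sum_{\mu\in Q_J\cap Q^+}x_\mu$ satisfies the relations in (Q2) for the diagram $(J,X,\tau|_J)$. So it is the quasi $K$-matrix of that diagram. We write $\X_i=\X_{J_i}$.

As $\X$ commutes with $\cA_I$, we have $x_\mu=0$ unless $\mu=\wt\mu$. The automorphism $\Ad((-1)^{\deg})$ fixes $\cA_I$ and negates $B_i$ and $\overline{B_i}$ for $i\notin X$. Hence it fixes $\X$, and only even degrees occur. Therefore
\begin{equation}\label{eq:weights}
 \X_J\in1+\Uh_{\ge2},\qquad \X_i=\sum_{n\ge0}x_{2n\wt\alpha_i}.
\end{equation}

\subsection{Partial quasi $K$-matrices}\label{sec:partial}
Choose $\wt c_i=\wt c_{\tau(i)}\in\F$ for $i\in I\setminus X$ such that
\begin{equation}\label{eq:ctilde}
 \wt c_i^{\,2}=\gamma_i\gamma_{\tau(i)},\qquad\text{and}\qquad \wt c_i=\gamma_i\ \text{ if $\tau(i)=i$ or $(\alpha_i,\Theta\alpha_i)=0$.}
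\end{equation}
This is possible because $\gamma_i=\gamma_{\tau(i)}$ in the latter cases, by Lemma \ref{lem:roots}. By (W3) there is a character $\psi:Q\to\F^\times$ with $\psi(2\wt\alpha_i)=q^{(\wt\alpha_i,\wt\alpha_i)}\wt c_i$ for all $i\notin X$. Then $\Psi=\Ad(\psi)$ extends the rescaling of \cite[Section 3.4]{DK19} to all of $U$. Put
\[
 \Omega_J=\Psi\, T_{\wt w_J}\Psi^{-1}=\Psi\, T_{w_J}T_{w_X}^{-1}\Psi^{-1},\qquad \Omega_i=\Omega_{J_i}.
\]
If $\wt w=\wt s_{i_1}\cdots\wt s_{i_t}$ is reduced, then (W2) gives
\begin{equation}\label{eq:Omegaw}
 \Omega_{i_1}\cdots\Omega_{i_t}=\Psi\, T_{\wt w}\Psi^{-1}.
\end{equation}
Define $\X^{[k]}$ and $\X_{\wt w}$ by \eqref{eq:partial}, applying automorphisms to $\X_{i_k}$ term by term. By \eqref{eq:weights} and (W3), the weights of $\X^{[k]}$ are nonnegative even multiples of the positive restricted root $\wt s_{i_1}\cdots\wt s_{i_{k-1}}(\wt\alpha_{i_k})$. Hence
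\begin{equation}\label{eq:deg2}
 \X^{[k]},\ \X_{\wt w}\in1+\Uh_{\ge2}.
\end{equation}

\begin{remark}
The definition in \cite{DK19} does not specify the sign of $\wt c_i$. The rule in \eqref{eq:ctilde} is the one used in the calculations there, and it cannot be omitted. In type $AI_2$, replacing $\wt c_1$ by $-\wt c_1$ changes the sign of the coefficient of $E_2^2$ in $\X_{s_1s_2s_1}$. Where \eqref{eq:ctilde} leaves a choice, our proof works for either sign.
\end{remark}

\section{Factorisation of quasi $K$-matrices}

In this section we prove Theorems A and B. The proof of Theorem B uses the preliminary results for $J=J_i$, and the proof of Theorem A uses them for $J=I$.

\subsection{The quantum involution}\label{sec:theta}
The form $(\mu+\Theta\mu,\nu)$ is symmetric in $\mu$ and $\nu$. Hence
\[
 \zeta(u)=q^{-(\mu+\Theta\mu,\,\mu)/2}K_{\mu+\Theta\mu}\,u\qquad\text{for $u\in U_\mu$}
\]
defines an algebra automorphism of $U$. Let $\chi$ be the character of $Q$ which is trivial on $Q_X$ and satisfies $\chi(\alpha_i)=q^{(\wt\alpha_i,\wt\alpha_i)}\gamma_{\tau(i)}$ for $i\notin X$. Put
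\[
 \vt_0=\zeta\, T_{w_X}\tau\,\omega,\qquad \vt=\Ad(\chi)\,\vt_0 .
\]
Both automorphisms map $U_\mu$ to $U_{\Theta\mu}$, so they reverse degrees.

\begin{proposition}\label{prop:theta}
\begin{enumerate}
\item The automorphism $\vt$ is the identity on $\cA_I$.
\item For $i\in I\setminus X$ we have $B_i=F_i+\vt(F_i)$ and $\overline{B_i}=\vt^{-1}(B_i)$.
\item The automorphism $\vt$ commutes with $\Omega_J$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $\vt(K_\lambda)=K_{\Theta\lambda}$. On $U_X$ we have $\vt=\zeta\omega^2$ by (T2). For $k\in X$ the map $\omega^2$ multiplies $E_k$ and $F_k$ on the left by $q^{(\alpha_k,\alpha_k)}K_k^{-2}$ and $q^{(\alpha_k,\alpha_k)}K_k^{2}$, respectively, and $\zeta$ cancels these factors.

(2) The element $e=T_{w_X}(E_{\tau(i)})$ has weight $-\Theta\alpha_i$, and $T_{w_X}\tau\omega(F_i)=-K_{\Theta\alpha_i}e$. Using $(\alpha_i-\Theta\alpha_i,\alpha_i)/2=(\wt\alpha_i,\wt\alpha_i)$ we obtain
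\begin{align*}
 \vt_0(F_i)&=-q^{-(\alpha_i+\Theta\alpha_i,\alpha_i)/2}K_i^{-1}e=-q^{-(\wt\alpha_i,\wt\alpha_i)}eK_i^{-1},\\
 \vt_0\big(K_iT_{w_X}^{-1}(E_{\tau(i)})\big)&=-K_{\Theta\alpha_i}\zeta(F_i)K_i=-q^{(\wt\alpha_i,\wt\alpha_i)}F_i .
\end{align*}
As $\chi(-\Theta\alpha_i)=\chi(\alpha_{\tau(i)})$, this gives
\[
 \vt(F_i)=-\gamma_ieK_i^{-1},\qquad \vt^{-1}(F_i)=-\gamma_{\tau(i)}K_iT_{w_X}^{-1}(E_{\tau(i)}).
\]
Now compare with \eqref{eq:Bi}.

(3) By \eqref{eq:Omegaw} we may assume that $J=J_i$. The automorphism $T_{\wt s_i}=T_{w_J}T_{w_X}^{-1}$ commutes with $\omega$, $\tau$ and $T_{w_X}$ by (T2) and (W1). It commutes with $\zeta$ because $\wt s_i$ is an isometry which commutes with $\Theta$. Hence it commutes with $\vt_0$. Moreover
\[
 \Psi^{-1}\vt\Psi=\Ad(\chi_0)\vt_0,\qquad\text{where }\chi_0(\mu)=\chi(\mu)\psi(\Theta\mu-\mu).
\]
It remains to show that $\chi_0(\wt s_i\mu-\mu)=1$ for all $\mu\in Q$. The character $\chi_0$ is trivial on $Q_X$, and $\chi_0(\alpha_k)=\gamma_{\tau(k)}/\wt c_k$ for $k\notin X$. If $\tau(i)=i$ or $(\alpha_i,\Theta\alpha_i)=0$, then by \eqref{eq:ctilde} it is trivial on $Q_J$, which contains $\wt s_i\mu-\mu$. Otherwise $\wt s_i\mu-\mu\in 2\mathbb Z\wt\alpha_i$ by Lemma \ref{lem:roots}, and $\chi_0(2\wt\alpha_i)=\gamma_i\gamma_{\tau(i)}/\wt c_i^{\,2}=1$.
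\end{proof}

By parts (1) and (2) we have $\cBb=\vt^{-1}(\cB)$, and the defining relations of $\X_J$ take the form
\begin{equation}\label{eq:intertwine}
 \X_J^{-1}\,b\,\X_J=\vt^{-1}(b)\qquad\text{for all $b\in\cB_J$.}
\end{equation}

\begin{lemma}\label{lem:unique}
Let $Z\in1+\Uh_{\ge1}$ have all its components in $U_J$. If $B_kZ=Z\vt^{-1}(B_k)$ for all $k\in J$, then $Z=\X_J$.
\end{lemma}

\begin{proof}
Suppose not, and let $u\neq 0$ be the component of lowest degree of $Z-\X_J$. Both $B_k$ and $\vt^{-1}(B_k)$ have lowest component $F_k$, so $u$ commutes with $F_k$ for all $k\in J$. As $\deg u>0$, the element $u$ kills the highest weight vector of every finite dimensional simple $U_J$-module. Hence it kills the whole module, and $u=0$ by \cite[5.11]{Ja96}. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:phi}
The automorphism $\phi_J=\Omega_J\vt^{-1}$ satisfies $\phi_J(\cB_J)=\cB_J$ and $\phi_J(\X_J)=\X_J$.
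\end{lemma}

\begin{proof}
Put $\cF=\sum_{k\in J\setminus X}\cA_JF_k\cA_J$. By Proposition \ref{prop:theta}, the algebra $\cB_J$ is generated by $\cA_J$ and $(\mathrm{id}+\vt)(\cF)$. We have $\Psi^{-1}\omega^{-1}=\omega^{-1}\Psi$, and $T_{w_J}\omega^{-1}=\tau_J$ on $U_J$. Hence
\[
 \phi_J=\Psi\,T_{w_X}^{-1}\,\tau_J\,\Psi\,\tau\,T_{w_X}^{-1}\,\zeta^{-1}\Ad(\chi)^{-1}\qquad\text{on $U_J$.}
\]
Every factor is an automorphism of $U_J$ which preserves degrees and maps $\cA_J$ and $\cF$ onto themselves. For $T_{w_X}^{-1}$ this follows from (T1), for $\tau_J$ from (W1), and for the other factors from their definitions. As $\phi_J$ commutes with $\vt$, we get $\phi_J(\cB_J)=\cB_J$. Applying $\phi_J$ to \eqref{eq:intertwine} now shows that $\phi_J(\X_J)$ satisfies the assumptions of Lemma \ref{lem:unique}.
\end{proof}

\subsection{A consequence of the coideal property}\label{sec:coideal}
Consider the right adjoint action $v\ract x=S(x_{(1)})vx_{(2)}$ of $U$ on itself. It satisfies
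\begin{equation}\label{eq:ad}
 vx=x_{(1)}(v\ract x_{(2)}),\qquad v\ract F_k=vF_k-F_kK_kvK_k^{-1}.
\end{equation}
Fix $j\in I\setminus J$. Let $V_n$ be the span of all $F_j\ract(F_{k_1}\cdots F_{k_m})$ with $m\le n$ and $k_1,\dots,k_m\in J$, and put $V=\bigcup_nV_n$. As $F_j\ract E_k=0$ for $k\in J$, each $V_n$ is stable under the action of $U_J^+U_J^0$. The following fact about $U$ is well known, compare \cite[Section 3]{Ko14}. We include a proof for completeness.

\begin{lemma}\label{lem:extremal}
The element $y=T_{w_J}(F_j)$ lies in $V$.
\end{lemma}

\begin{proof}
Let $k\in J$. By (T1), both $y$ and $T_k^{-1}(y)=T_{s_kw_J}(F_j)$ lie in $U^-$, so $\partial_k(y)=0$ by (T4). Induction on $n$ and the second formula in \eqref{eq:ad} show that $\partial_k(V_n)=0$. The same formula gives $VU_J^-\subseteq U_J^-V$. For weight reasons $y\in U_J^-F_jU_J^-$. So we can write $y=\sum_au_av_a$ with $u_a\in U_J^-$ and linearly independent $v_a\in V$.

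Let $m$ be the largest height of a weight occurring in the $u_a$. By (T4), some product $\partial$ of $m$ operators $\partial_k$ with $k\in J$ maps the $u_a$ to scalars which are not all zero. Then $\partial(y)=\sum_a\partial(u_a)v_a\ne0$. Hence $m=0$, that is, $y\in V$.
\end{proof}

\begin{proposition}\label{prop:bimodule}
For all $j\in I\setminus J$ we have $\Omega_J(F_j)\in\cB_JF_j\cB_J$.
\end{proposition}

\begin{proof}
Put $M=\cB_JF_j\cB_J$. We show by induction on $n$ that $V_n\subseteq M$, the case $n=0$ being clear. Let $k\in J$. As $B_k-F_k\in U_J^+U_J^0$, the element $\Delta(B_k)-1\otimes F_k$ lies in $U_J\otimes U_J^+U_J^0$. By (Q1) it also lies in $\cB_J\otimes U_J$, and hence in $\cB_J\otimes U_J^+U_J^0$. For $v\in V_n$ the first formula in \eqref{eq:ad} therefore gives
\[
 vB_k-v\ract F_k\in\cB_JV_n .
\]
So $V_n\subseteq M$ implies $V_{n+1}\subseteq M$. By Lemma \ref{lem:extremal} we get $T_{w_J}(F_j)\in M$. Finally, by (T1), (T2) and (W1),
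\[
 \Omega_J(F_j)\in\F\,T_{w_J}T_{w_X}^{-1}(F_j)\subseteq T_{w_J}(U_XF_jU_X)=U_XT_{w_J}(F_j)U_X\subseteq M.\qedhere
\]
\end{proof}

\subsection{Conjugation by rank one quasi $K$-matrices}\label{sec:step}
For $i\in I\setminus X$ define an algebra homomorphism
\[
 \cT_i:U\to\Uh,\qquad \cT_i(u)=\X_i^{-1}\,\Omega_i(u)\,\X_i .
\]

\begin{theorem}\label{thm:step}
For all $i\in I\setminus X$ we have $\cT_i(\cBb)\subseteq\cBb$.
\end{theorem}

\begin{proof}
Put $J=J_i$ and $\phi=\phi_J$. The algebra $\cBb$ is generated by the $K_\lambda$ with $\Theta\lambda=\lambda$, by $\vt^{-1}(\cB_J)$, and by the $\vt^{-1}(B_j)$ with $j\in I\setminus J$. For $\Theta\lambda=\lambda$ we have $\cT_i(K_\lambda)=K_{\wt s_i\lambda}\in\cBb$ by (W1) and \eqref{eq:weights}. For $b\in\cB_J$, Lemma \ref{lem:phi} and \eqref{eq:intertwine} give
\[
 \cT_i(\vt^{-1}(b))=\X_i^{-1}\phi(b)\X_i=\vt^{-1}(\phi(b))\in\cBb .
\]

Now let $j\in I\setminus J$, so that $\vt^{-1}(B_j)=F_j+\vt^{-1}(F_j)$. By Proposition \ref{prop:bimodule} we can write
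\[
 \Omega_i(F_j)=\sum_ab_aF_jb_a'\qquad\text{with $b_a,b_a'\in\cB_J$.}
\]
The components of $\X_i$ lie in $U_J^+$, so they commute with $F_j$. Hence \eqref{eq:intertwine} gives
\[
 \cT_i(F_j)=\sum_a\vt^{-1}(b_a)F_j\vt^{-1}(b'_a)=\vt^{-1}\Big(\sum_ab_a\vt(F_j)b_a'\Big).
\]
Moreover, $\phi(F_j)$ commutes with $\phi(\X_i)=\X_i$. As $\Omega_i$ commutes with $\vt$, we get
\[
 \cT_i(\vt^{-1}(F_j))=\X_i^{-1}\phi(F_j)\X_i=\phi(F_j)=\vt^{-1}(\Omega_i(F_j))=\vt^{-1}\Big(\sum_ab_aF_jb_a'\Big).
\]
Adding the last two formulas, we obtain $\cT_i(\vt^{-1}(B_j))=\vt^{-1}\big(\sum_ab_aB_jb_a'\big)\in\cBb$.
\end{proof}

\subsection{The product formula}\label{sec:proof}
We can now prove Theorem A.

\begin{theorem}\label{thm:main}
Let $(I,X,\tau)$ be a Satake diagram of finite type.
\begin{enumerate}
\item For every reduced expression of $\wt w_0$ we have $\X=\X_{\wt w_0}$.
\item For every $\wt w\in\wt W$ the element $\X_{\wt w}$ does not depend on the reduced expression.
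\end{enumerate}
\end{theorem}

\begin{proof}
Let $\wt w=\wt s_{i_1}\cdots\wt s_{i_t}$ be reduced and let $b\in\cBb$. By Theorem \ref{thm:step} we have $\Omega_{i_k}(b)\X_{i_k}=\X_{i_k}\cT_{i_k}(b)$ with $\cT_{i_k}(b)\in\cBb$. In each weight this is an identity between finite sums in $U$. So we may apply $\Omega_{i_1}\cdots\Omega_{i_{k-1}}$ to it, and we obtain
\[
 \Omega_{i_1}\cdots\Omega_{i_k}(b)\;\X^{[k]}=\X^{[k]}\;\Omega_{i_1}\cdots\Omega_{i_{k-1}}(\cT_{i_k}(b)).
\]
Using this for $k=t,t-1,\dots,1$ in turn, we get
\begin{equation}\label{eq:chain}
 \X_{\wt w}^{-1}\;\Omega_{i_1}\cdots\Omega_{i_t}(b)\;\X_{\wt w}=\cT_{i_1}\cdots\cT_{i_t}(b)\in\cBb\qquad\text{for all $b\in\cBb$.}
\end{equation}

(1) Take $\wt w=\wt w_0$ and put $Z=\X_{\wt w_0}$. Then $\Omega_{i_1}\cdots\Omega_{i_t}=\Omega_I$, and $\Omega_I(\cBb)=\phi_I(\cB)=\cB$ by Lemma \ref{lem:phi}. So \eqref{eq:chain} says that $Z^{-1}\cB Z\subseteq\cBb$. For $k\in I$ consider
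\[
 d=Z^{-1}B_kZ-\vt^{-1}(B_k)\in\cBb .
\]
By \eqref{eq:deg2} both terms are congruent to $F_k$ modulo $\Uh_{\ge1}$, so $d\in\Uh_{\ge1}$. As $\vt$ reverses degrees, all components of $\vt(d)\in\cB$ have negative degree. On the other hand, \eqref{eq:intertwine} gives $\vt(d)=\X d\X^{-1}\in\Uh_{\ge1}$. Hence $d=0$ for all $k\in I$, and Lemma \ref{lem:unique} shows that $Z=\X$.

(2) Extend two reduced expressions of $\wt w$ to reduced expressions of $\wt w_0$ by appending the same reduced expression of $\wt w^{-1}\wt w_0$. By \eqref{eq:Omegaw} the additional factors $\X^{[k]}$ are the same in both cases, and they are invertible. Both full products equal $\X$ by (1), so the two partial products agree.
\end{proof}

\begin{remark}
The argument also recovers a restricted braid group action as in \cite[Theorem F]{WZ23}. By \eqref{eq:Omegaw}, \eqref{eq:chain} and part (2), the injective endomorphisms $\cT_i$ of $\cBb$ satisfy the braid relations of $\wt W$. Their product along $\wt w_0$ is $\vt^{-1}\Omega_I$, which maps $\cBb$ onto itself. A reduced expression of $\wt w_0$ can begin with any $\wt s_i$, so each $\cT_i$ is an automorphism of $\cBb$. Conjugation by $\vt$ transfers this action to $\cB$.
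\end{remark}

\end{document}
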